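\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Prob}{\mathbf{P}}

\title[A short proof of the strong random time bound]{A short proof of the strong random time bound for reversible Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X_t)$ be a reversible Markov chain with nonnegative spectrum on a general state space. Jerison \cite{J19} proved that if $T$ is a \emph{strong random time} with measure $\nu$, then the $L^2$ distance from stationarity of the chain started from $\nu$ is bounded by a tail sum of the law of $T$.

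We give a short, self-contained proof. It rests on one inequality between measures, which does not require reversibility. Taking total masses in this inequality proves that the stationary distribution is unique, and integrating the density of $\nu$ against it proves the bound. We also recover the resulting total variation bounds under drift and minorization, with a smaller constant in the underlying $L^2$ estimate.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

\subsection{Overview}

Suppose that a Markov chain can be stopped at a random time $T$ in such a way that its position has a known law $\nu$, independently of $T$. We would like to turn tail estimates for $T$ into bounds on the convergence of the chain. Such times arise from the drift and minorization conditions used to analyze Markov chain Monte Carlo algorithms. In general the tail of $T$ is not enough information, since the chain may be almost periodic. Jerison \cite{J16,J19} showed that it is enough when the chain is reversible with nonnegative spectrum.

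\begin{defn}
\label{defn:strong}
Let $(X_t)$ be a discrete time Markov chain on $\X$, and write $\Prob_\mu$, $\E_\mu$ for probability and expectation when $X_0\sim\mu$. A time $T\in\{0,1,\ldots,\infty\}$ is a \textbf{randomized stopping time} if, for each $s\geq0$, the event $\{T=s\}$ is conditionally independent of $(X_{s+1},X_{s+2},\ldots)$ given $(X_0,\ldots,X_s)$. It is a \textbf{strong random time} with measure $\nu$, where $\nu$ is a probability measure on $\X$, if in addition
\[
\Prob_\mu(T=s,\,X_s\in S)=\Prob_\mu(T=s)\,\nu(S)
\]
for every initial law $\mu$, every $s\geq0$ and every $S\subset\X$. (All sets and functions are taken to be measurable.)
\end{defn}

The purpose of this paper is to give a simpler proof of the main theorem of \cite{J19}, stated below as Theorem \ref{thm:main}. The idea is to bound a weighted sum of the laws of $X_0,\ldots,X_n$, instead of estimating the law of $X_n$ by itself. With the tail probabilities of $T$ as weights, this sum increases with $n$ and stays below a multiple of the stationary distribution. Nonnegativity of the spectrum then lets us discard all but one term.

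\subsection{Convergence from strong random times}

Let $P$ be the transition kernel, so that $\mu P^t$ is the law of $X_t$ under $\Prob_\mu$. We write $\mu(f)=\int f\,d\mu$, $Pf(x)=\int f(y)P(x,dy)$ and $\langle f,g\rangle_\pi=\pi(fg)$. The chain is \emph{reversible} with respect to a probability measure $\pi$ if $\pi(dx)P(x,dy)=\pi(dy)P(y,dx)$. In that case $\pi$ is stationary and $P$ is self-adjoint on $L^2(\pi)$. It has \emph{nonnegative spectrum} (``nonnegative eigenvalues'' in \cite{J19}) if the spectrum of this operator lies in $[0,1]$, or equivalently if $\langle f,Pf\rangle_\pi\geq0$ for all $f\in L^2(\pi)$.

We let $\|\mu-\pi\|_{L^2(\pi)}$ be the $L^2(\pi)$ norm of $d\mu/d\pi-1$, or $\infty$ if there is no density. By Cauchy--Schwarz, the total variation distance $\|\mu-\pi\|_\TV=\sup_S|\mu(S)-\pi(S)|$ is at most $\frac12\|\mu-\pi\|_{L^2(\pi)}$.

\begin{thm}[{\cite[Theorem 1.2]{J19}}]
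\label{thm:main}
Let $(X_t)$ be reversible with respect to $\pi$, with nonnegative spectrum. Let $T$ be a strong random time with measure $\nu$ that satisfies $\Prob_\nu(T\geq1)=1$, $\E_\nu[T]<\infty$, and $\Prob_\mu(T<\infty)=1$ for every initial law $\mu$. Then $\pi$ is the only stationary distribution, and
\[
\|\nu P^t-\pi\|_{L^2(\pi)}^2\leq\sum_{n=2t+1}^\infty\Prob_\nu(T>n)\qquad\text{for all }t\geq0.
\]
\end{thm}

When the tail of $T$ is exponential, our proof also gives the following.

\begin{thm}
\label{thm:TV}
In the setting of Theorem \ref{thm:main}, suppose that $\Prob_\nu(T>t)\leq A(\nu)\rho^t$ for all $t\geq0$, where $0<\rho<1$ and $A(\nu)<\infty$. Then
\begin{equation}
\label{eq:L2-exp}
\|\nu P^t-\pi\|_{L^2(\pi)}^2\leq\frac{\rho}{1-\rho}\,\rho^{2t}\qquad\text{for all }t\geq0.
\end{equation}
If also $\Prob_x(T>t)\leq A(x)\rho^t$ for some $x\in\X$ and all $t\geq0$, then for every $D\geq\frac12\sqrt{\rho/(1-\rho)}$ and all $t\geq0$,
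\begin{equation}
\label{eq:TV}
\|P^t(x,\cdot)-\pi\|_\TV\leq\left[D+\frac{1-\rho}{\rho}DA(x)t+(1-D)_+A(x)\right]\rho^t .
\end{equation}
\end{thm}

Theorem 1.3 of \cite{J19} is the case $D=\frac12\sqrt{A(\nu)\rho/(1-\rho)}$ of \eqref{eq:TV}. This choice is allowed because $A(\nu)\geq\Prob_\nu(T>0)=1$.

\subsection{Drift and minorization}
\label{sec:drift}

We recall the main application. Suppose there are a set $C\subset\X$, a function $V:\X\to[1,\infty)$, a probability measure $\nu$, an integer $m\geq1$, and constants $0<\lambda<1$, $K<\infty$, $0<\e\leq1$ such that
\begin{equation}
\label{eq:dm}
\begin{aligned}
&PV(x)\leq\lambda V(x) &&\text{for }x\notin C,\\
&PV(x)\leq K\ \text{ and }\ P^m(x,\cdot)\geq\e\nu(\cdot) &&\text{for }x\in C.
\end{aligned}
\end{equation}
For $x\in C$, write $P^m(x,\cdot)=\e\nu(\cdot)+(1-\e)R(x,\cdot)$ with $R$ a probability kernel.

The splitting construction \cite{AN78,N78}, in the form of \cite[Algorithm 1.6]{J19}, generates the chain as follows. From a state outside $C$, take one step of $P$. From $x\in C$, take a block of $m$ steps. With probability $\e$ the block \emph{succeeds} and its endpoint is drawn from $\nu$; otherwise the endpoint is drawn from $R(x,\cdot)$. The states inside the block are drawn from their conditional law given its two ends. Repeat until a block succeeds, let $T$ be the time at which that block ends, and continue with steps of $P$. On the event $\{T=s\}$, the state $X_s$ is a fresh sample from $\nu$, so $T$ is a strong random time with measure $\nu$. Clearly $T\geq m$.

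\begin{thm}[{\cite[Theorem 1.7]{J19}}]
\label{thm:tail}
Assume \eqref{eq:dm}, and put $B=\lambda^m+(K-\lambda)\frac{1-\lambda^m}{1-\lambda}$. Let $r=1$ if $\e=1$, and otherwise let
\[
J=\frac{B-\e}{1-\e},\qquad r=\min\left\{1,\ \frac{-\log(1-\e)}{\log(J\lambda^{-m})}\right\}.
\]
Set $\rho=\lambda^r$. Then $\rho<1$ and $\nu(V)\leq(B-1+\e)/\e$. For every initial law $\mu$ we have $\Prob_\mu(T<\infty)=1$ and
\[
\Prob_\mu(T>t)\leq\mu(V)^r\rho^{t+1-m}\qquad\text{for all }t\geq0.
\]
\end{thm}

Theorems \ref{thm:TV} and \ref{thm:tail} together give the following, which contains \cite[Theorem 1.8]{J19}.

\begin{cor}
Let $(X_t)$ be reversible with nonnegative spectrum and satisfy \eqref{eq:dm}. With $r,\rho$ as in Theorem \ref{thm:tail} and $A(x)=V(x)^r\rho^{1-m}$, the bound \eqref{eq:TV} holds for all $x\in\X$, $t\geq0$ and $D\geq\frac12\sqrt{\rho/(1-\rho)}$.
\end{cor}

\subsection{Related work}

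Theorem \ref{thm:main} originates in the thesis \cite{J16}, and we know of no proof other than Jerison's. The argument in \cite{J19} has three parts. First, it constructs the stationary distribution as an occupation measure and proves uniqueness with the Hahn decomposition. Second, with $h=d\nu/d\pi$, it shows that $\langle h,P^nh\rangle_\pi$ is nonincreasing and identifies its limit. Third, it derives a renewal inequality for the successive differences of this sequence by summation by parts, and sums that inequality over two different ranges.

We keep from \cite{J19} the function $h$, the relation between $\langle h,P^{2t}h\rangle_\pi$ and the $L^2$ distance, and the decomposition of the chain at time $T$. Lemma \ref{lemma:domination} replaces all three parts above. In particular, we need neither the monotonicity of $\langle h,P^nh\rangle_\pi$ nor its limit, but only that it is at least $1$.

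The lemma itself has classical roots. It is a truncated form of the formula for the stationary distribution as the occupation measure of a cycle; see \cite{P77}, \cite[Proposition 2.3]{AF02} and \cite[Lemma 2.1]{J19}. When $T$ is the return time to a point, it corresponds to the last-exit identity of renewal theory, whose generating function form appears in \cite[equation (8)]{B05}. Our contribution is to write the truncated occupation measure as a convolution, compare it directly with an arbitrary stationary distribution, and test the comparison against $h$.

For $m=1$, the rate $\rho$ in Theorem \ref{thm:tail} is due to Roberts and Tweedie \cite{RT99}. Baxendale \cite{B05} proved that reversible chains with nonnegative spectrum converge at this rate, using the spectral theorem and analytic continuation. His estimate for renewal sequences \cite[Theorem 3.3 and Corollary 3.1]{B05} shares with \eqref{eq:L2-exp} the feature that the constant in the tail bound drops out. Qin and Hobert \cite{QH21} showed that the rate is close to optimal. Taghvaei and Mehta \cite{TM20} obtain a spectral gap from drift and one-step minorization through a Poincar\'e inequality. These results concern drift and minorization, whereas Theorem \ref{thm:main} allows any strong random time with finite mean.

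\subsection{Outline}

The whole proof of Theorem \ref{thm:main} is in Section \ref{sec:main-proof}. The remaining proofs concern its applications: Section \ref{sec:exp} proves Theorem \ref{thm:TV}, and Section \ref{sec:tail} proves Theorem \ref{thm:tail} by a short induction.

\section{Proofs for strong random times}
\label{sec:strong}

Throughout this section, $T$ is a strong random time with measure $\nu$, and
\[
q_j=\Prob_\nu(T>j),\qquad M=\E_\nu[T]=\sum_{j=0}^\infty q_j<\infty .
\]
For $0\leq s\leq n$, the Markov property and Definition \ref{defn:strong} give
\begin{equation}
\label{eq:restart}
\Prob_\mu(T=s,\,X_n\in S)=\E_\mu\big[\1\{T=s\}P^{n-s}(X_s,S)\big]=\Prob_\mu(T=s)\,\nu P^{n-s}(S).
\end{equation}

\subsection{The main bound}
\label{sec:main-proof}

The following lemma does not assume reversibility.

\begin{lemma}
\label{lemma:domination}
If $\pi$ is any stationary distribution with $\Prob_\pi(T<\infty)=1$, then
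\begin{equation}
\label{eq:domination}
\sum_{j=0}^n q_j\,\nu P^{n-j}\leq M\pi\qquad\text{for all }n\geq0.
\end{equation}
\end{lemma}

\begin{proof}
Fix $S\subset\X$. Put $v_n=\nu P^n(S)$ for $n\geq0$ and $v_n=0$ for $n<0$. Summing \eqref{eq:restart} over $s\leq n$, first with $\mu=\nu$ and then with $\mu=\pi$, shows that for every integer $n$,
\begin{equation}
\label{eq:two}
\E_\nu[v_{n-T}]\leq v_n,\qquad \E_\pi[v_{n-T}]\leq\pi(S).
\end{equation}
The quantity to be bounded is
\[
w_n=\sum_{j=0}^\infty q_jv_{n-j}=\E_\nu[v_n+v_{n-1}+\cdots+v_{n-T+1}].
\]
By the first inequality in \eqref{eq:two}, $w_n-w_{n-1}=v_n-\E_\nu[v_{n-T}]\geq0$. By the second,
\[
\E_\pi[w_{n-T}]=\sum_{j=0}^\infty q_j\E_\pi[v_{n-j-T}]\leq M\pi(S).
\]
As $n\to\infty$, the left side increases to $\sup_k w_k$ by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two sides of \eqref{eq:domination} differ by a nonnegative measure of total mass $\sum_{j>n}q_j$, which tends to $0$. So every stationary distribution is the limit of the same sequence $M^{-1}\sum_{j=0}^nq_j\,\nu P^{n-j}$. This proves uniqueness.

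Since $q_0=1$, the case $n=0$ of \eqref{eq:domination} shows that $\nu$ has a density $0\leq h\leq M$ with respect to $\pi$. Let $g=h-1$ and
\[
d_k=\nu P^k(h)-1=\langle h,P^kh\rangle_\pi-1=\langle g,P^kg\rangle_\pi .
\]
As $P$ is self-adjoint, $\nu P^t-\pi$ has density $P^tg$, and
\[
d_{2t}=\langle P^tg,P^tg\rangle_\pi=\|\nu P^t-\pi\|_{L^2(\pi)}^2,\qquad
d_{2t+1}=\langle P^tg,P(P^tg)\rangle_\pi\geq0 .
\]
Integrating $h$ against \eqref{eq:domination} gives $\sum_{j=0}^nq_j(1+d_{n-j})\leq M$, that is,
\begin{equation}
\label{eq:key}
\sum_{j=0}^nq_jd_{n-j}\leq\sum_{j=n+1}^\infty q_j .
\end{equation}
All terms on the left are nonnegative. Take $n=2t$ and keep only the term $j=0$.
\end{proof}

Inequality \eqref{eq:key} is sharp for every $n$. Indeed, suppose that $\nu=\delta_a$ and $T$ is the first return time to $a$. Then $1+d_k=P^k(a,a)/\pi(\{a\})$, and $M=1/\pi(\{a\})$ by Kac's formula. Equality in \eqref{eq:key} is then the identity $\sum_{j=0}^nq_jP^{n-j}(a,a)=1$, obtained by decomposing according to the last visit to $a$ up to time $n$.

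\subsection{Exponential tails}
\label{sec:exp}

The terms of \eqref{eq:key} that we just discarded are what remove $A(\nu)$ from \eqref{eq:L2-exp}.

\begin{proof}[Proof of Theorem \ref{thm:TV}]
For $1<z<1/\rho$, the sum $Q(z)=\sum_jq_jz^j$ is finite and positive. Multiplying \eqref{eq:key} by $z^n$ and summing over $n\geq0$ gives
\[
Q(z)\sum_{n=0}^\infty d_nz^n\leq\sum_{j=0}^\infty q_j\frac{z^j-1}{z-1}\leq\frac{Q(z)}{z-1}.
\]
Cancel $Q(z)$ and let $z\uparrow1/\rho$ to get $\sum_nd_n\rho^{-n}\leq\rho/(1-\rho)$. The term $n=2t$ yields \eqref{eq:L2-exp}, and hence $\|\nu P^t-\pi\|_\TV\leq D\rho^t$.

We pass from $\nu$ to $x$ in the same way as \cite{J19}. By \eqref{eq:restart},
\[
P^t(x,S)-\pi(S)=\sum_{s=0}^t\Prob_x(T=s)(\nu P^{t-s}-\pi)(S)+\E_x\big[(\1_S(X_t)-\pi(S))\1\{T>t\}\big].
\]
Thus $\|P^t(x,\cdot)-\pi\|_\TV\leq\E_x[\phi(T)]$, where $\phi(s)=D\rho^{t-s}$ for $s\leq t$ and $\phi(s)=1$ for $s>t$. Expanding $\phi(T)$ in its increments,
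\[
\E_x[\phi(T)]=D\rho^t+\sum_{s=0}^{t-1}D(1-\rho)\rho^{t-s-1}\Prob_x(T>s)+(1-D)\Prob_x(T>t).
\]
Inserting $\Prob_x(T>s)\leq A(x)\rho^s$ proves \eqref{eq:TV}.
\end{proof}

\section{Tail bound}
\label{sec:tail}

As in \cite{J19}, we use induction on $t$ and the concavity of $u\mapsto u^r$. The argument becomes shorter if the induction is carried out for all starting states at once, because no estimate on the hitting time of $C$ is then needed.

\begin{proof}[Proof of Theorem \ref{thm:tail}]
The set $C$ is nonempty, since otherwise $1\leq P^nV\leq\lambda^nV$ for all $n$. Hence $K\geq1$, and $PV\leq\lambda V+K-\lambda$ everywhere. Starting from $PV\leq K$ on $C$ and applying this inequality $m-1$ times, we find that
\[
\e\nu(V)+(1-\e)RV(x)=P^mV(x)\leq B\qquad\text{for }x\in C.
\]
As $V\geq1$, this gives the bound on $\nu(V)$. When $\e<1$ it also gives $1\leq RV\leq J$ on $C$. In particular $0<r\leq1$ and $\rho<1$.

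Let $W=V^r$. When $\e<1$, the definition of $r$ ensures that $(1-\e)J^r\leq\rho^m$. So, in all cases, Jensen's inequality gives
\begin{equation}
\label{eq:W}
PW\leq\rho W\ \text{ off }C,\qquad (1-\e)RW\leq\rho^m\ \text{ on }C.
\end{equation}
We claim that $f_t(x)=\Prob_x(T>t)$ satisfies $f_t\leq\rho^{t+1-m}W$. For $t<m$ the right side is at least $1$. For $t\geq m$, condition on the first step or the first block, and use induction and \eqref{eq:W}:
\begin{align*}
f_t(x)&=Pf_{t-1}(x)\leq\rho^{t-m}PW(x)\leq\rho^{t+1-m}W(x) &&\text{if }x\notin C,\\
f_t(x)&=(1-\e)Rf_{t-m}(x)\leq\rho^{t+1-2m}\rho^m\leq\rho^{t+1-m}W(x) &&\text{if }x\in C.
\end{align*}
The claim follows. It shows that $T$ is almost surely finite from every state, and hence from every initial law. Integrating it against $\mu$ and using $\mu(W)\leq\mu(V)^r$ finishes the proof.
\end{proof}

\end{document}
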